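\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textit{\textbf{Proof.}} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{frontmatter}

\title{Limits of input-to-state stabilization under measurement errors by impulsive controllers with and without time-delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we ask whether every stabilizable control-affine system can be made input-to-state stable (ISS) with respect to measurement errors, if the controller may use impulses, memory and time-delays. We prove that the answer is negative. There is a polynomial system in the plane, globally exponentially stabilizable by polynomial feedback, for which arbitrarily small measurement errors cause a finite escape time under every causal controller. We also give a globally Lipschitz counterexample. Then, we show that an impulsive controller achieves ISS whenever any causal controller does. For a three-parameter polynomial family that contains the first counterexample we determine exactly when this is the case. Moreover, it is always the case, with a linear gain and for every drift, if the control vector fields are bracket generating. We close with the consequences for networked control systems.
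\end{abstract}

\end{frontmatter}

\section{Introduction}

Impulsive systems often arise as closed loops, in which a continuous plant is interconnected with a controller whose state is updated when a measurement arrives. Measurements are not exact, and the usual way to quantify the effect of their errors is input-to-state stability (ISS) \cite{Son89}.

Lyapunov conditions for ISS of impulsive systems were given in \cite{HLT08}. Dashkovskiy, Kosmykov, Mironchenko and Naujok \cite{DKMN12} extended them to time-delay systems and to networks. As an application they showed that the estimation error of a linear networked control system is ISS with respect to measurement noise. Further dwell-time and small-gain conditions can be found in \cite{DaM13,DaF16,MaH19}.

These results analyze a given loop. For nonlinear plants, work on quantized, event-triggered and networked control commonly starts from the assumption that some controller makes the plant ISS with respect to measurement errors, see for example \cite{Lib03,Tab07,LNT14}. The corresponding assumption for actuator errors costs nothing, since every smoothly stabilizable control-affine system can be made ISS with respect to them \cite{Son89}. For measurement errors the same holds for strict-feedback systems \cite{FrK93}, but Freeman \cite{Fre95} found a planar system for which every continuous static feedback fails.

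Richer controllers can overcome this obstruction. Time-varying feedback was proposed for this purpose in \cite{Fre97}, and Chung Siong Fah \cite{Fah99} proved that periodic feedback suffices for all continuously stabilizable scalar control-affine systems. Sanfelice and Teel \cite{SaT05} obtained practical ISS by hybrid control for a class that includes Freeman's example. The results that cover all stabilizable systems \cite{Son99,PGT07} admit only errors that are small, with a bound depending on the state or on the initial condition. To our knowledge, the following question has remained open: \emph{can every stabilizable control-affine system be made ISS with respect to measurement errors by a controller with clocks, impulses, memory or time-delays?}

In this paper we answer it in the negative. Consider
\begin{align}\label{eq:intro}
\dot r=-r+r^2z^2,\qquad \dot z=r^2z+u,\qquad x=(r,z)\in\R^2 .
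\end{align}
The feedback $u=-(1+r^2+r^3)z$ gives $|x(t)|=e^{-t}|x(0)|$. We prove that for every $\eps>0$ and \emph{every causal map} from measurements to inputs, some solution escapes in finite time under measurement errors of size at most $\eps$. By \cite{Fah99}, two is the smallest dimension of a counterexample. A second counterexample is globally Lipschitz, so the obstruction is not tied to finite escape times.

We then study when ISS can be achieved. We prove that impulsive controllers are as powerful for this purpose as arbitrary causal ones. For the family
\begin{align}\label{eq:fam}
\dot r=-r^p+r^az^2,\qquad \dot z=r^bz+u,
\end{align}
with $p$ odd and $a,b$ even, ISS can be achieved if and only if $\min\{a,b\}<p$. If the control vector fields are bracket generating, it can be achieved for every drift, with constants that do not depend on the plant.

Some of our tools have predecessors. Counting the volume of the set of states consistent with the data is the method of the data-rate theorems \cite{TaM04,NaE04}. In our problem the data rate is not restricted, and the limitation has to be derived from the plant. Impossibility results for large classes of controllers are known for output feedback \cite{MPD94} and for uncertain discrete-time dynamics \cite{XiG00}, whereas here the model is exact and the whole state is measured. Our supervisor adapts the zooming idea of \cite{Lib03,LiN07}, and testing candidate controls one after another goes back to universal adaptive control \cite{Mar85}.

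Section~2 fixes the notions of controller and stabilizability. The impossibility theorems are proved in Section~3 and the positive results in Section~4. Section~5 treats networked control systems, and Section~6 lists the questions that remain.

\section{Preliminaries}

The Euclidean norm is $|\cdot|$, and $\|e\|_I:=\sup_{t\in I}|e(t)|$. The class $\Kinf$ consists of the continuous, strictly increasing, unbounded functions on $[0,\infty)$ that vanish at $0$. The class $\KL$ consists of the continuous functions $\beta(s,t)$ that vanish for $s=0$, increase in $s$, and decrease to $0$ in $t$. A \emph{signal} is a locally bounded measurable function on $[0,\infty)$.

We consider plants
\begin{align}\label{eq:plant}
\dot x=f(x)+G(x)u,\qquad y=x+e,
\end{align}
where $x\in\R^n$, $u\in\R^m$, the maps $f$ and $G$ are locally Lipschitz, and $f(0)=0$. The measurement is $y$ and its error is $e$.

\begin{definition}
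A \emph{controller} is a map $\C$ that assigns to each signal $y$ a locally integrable input $\C[y]$ and is causal: if $y=\tilde y$ on $[0,t)$, then $\C[y]=\C[\tilde y]$ almost everywhere on $[0,t)$. A \emph{closed-loop solution} on $[0,T)$ with error $e$ is a solution of \eqref{eq:plant} with $u=\C[x+e]$.
\end{definition}

By causality, $\C[y]$ is defined on $[0,T)$ as soon as $y$ is given and locally bounded there. The controller may know the plant and a bound on $e$. No continuity or bound on its memory is required. Static, time-varying, dynamic and sampled-data feedbacks are included, and so are impulsive controllers with time-delays of the forms studied in \cite{DKMN12}.

\begin{definition}\label{def:iss}
The plant \eqref{eq:plant} is \emph{ISS-stabilizable} if there are $\beta\in\KL$, $\gamma\in\Kinf$ and controllers $\C_\lambda$, $\lambda>0$, with the following property. For each initial state and each error signal there is a closed-loop solution on $[0,\infty)$, and every closed-loop solution on any interval $[0,T)$ satisfies
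\begin{align}\label{eq:iss}
|x(t)|\le\max\{\beta(|x(0)|+\lambda,t),\ \gamma(\|e\|_{[0,t]})\}.
\end{align}
\end{definition}

The parameter $\lambda$ stands for the size of the initial state of the controller.

\begin{remark}
A dynamic controller may break down in finite time on signals that the plant cannot produce. This does not affect our results. Suppose that the closed loop never breaks down for initial states in a compact set $K$ and errors bounded by $\eps$. Given $y$, let $\tau$ be the supremum of the times up to which some solution from $K$ stays within $\eps$ of $y$. By compactness, a single solution does so on $[0,\tau)$. Hence, if $\tau<\infty$, the input is integrable up to $\tau$. Setting it to zero after $\tau$ gives a controller in our sense, with the same closed-loop solutions for these initial states and errors.
\end{remark}

\section{Systems that are not ISS-stabilizable}

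In this section $x=(r,z)\in\R^2$. We construct the measurement first and choose the initial state last. Since the input can move $z$ arbitrarily fast, the measurement has to follow it. The next lemma arranges this.

\begin{lemma}\label{lem:track}
Let $\C$ be a controller, let $y$ be given and bounded on $[0,t_0)$, and let $y_1$ be continuous on $[t_0,\infty)$. Let $c,Z\in\R$ and $\delta>0$. There are $T^*\in(t_0,\infty]$ and a step function $y_2$ on $[t_0,T^*)$ such that, with $y=(y_1,y_2)$ on this interval, the solution of
\[
\dot\zeta=c\,\zeta+\C[y],\qquad \zeta(t_0)=Z,
\]
satisfies $|\zeta-y_2|\le\delta$ on $[t_0,T^*)$. If $T^*<\infty$, then $\zeta$ is unbounded on $[t_0,T^*)$.
\end{lemma}

\pf
Hold $y_2$ at the value $Z$ until $|\zeta-y_2|=\delta$, reset it to the current value of $\zeta$, and repeat. By causality, a reset does not alter the earlier input. Let $T^*$ be the limit of the reset times, or $\infty$ if there are finitely many. Suppose that $T^*<\infty$ and that $\zeta$ is bounded. Then $y$ extends to a signal, so $\C[y]$ is integrable up to $T^*$ and $\zeta$ has a limit at $T^*$. This is impossible, because $\zeta$ changes by $\delta$ between consecutive resets.
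\epf

\subsection{Polynomial systems}

Consider \eqref{eq:fam} with an odd integer $p\ge1$ and integers $a,b\ge0$. The polynomial feedback
\begin{align}\label{eq:nominal}
u=k(x):=-(1+r^b+r^{a+1})z
\end{align}
gives $\frac{d}{dt}\frac12|x|^2=-r^{p+1}-z^2$. So it stabilizes the origin globally, and exponentially if $p=1$.

\begin{theorem}[Impossibility theorem]\label{thm:poly}
Let $a>p$ and $b>p$. For all $\eps\in(0,1]$ and $T_0>0$ there is $R_0$ with the following property. For every controller, \eqref{eq:fam} has a closed-loop solution on an interval $[0,T)$, $T\le T_0$, that is unbounded, although $|x(0)|\le R_0+1$ and $\|e\|_{[0,T)}\le\eps$. In particular, \eqref{eq:intro} is not ISS-stabilizable.
\end{theorem}

The idea is as follows. To decrease a large $r$, the controller must keep $|z|$ below $r^{(p-a)/2}$, which is far below the noise level. The uncertainty in $z$ grows at the rate $r^b$. So the controller needs new information about $z$ at that rate, and it can get it only by observing $r$. Every such observation is paid for by an increase of $r$, and for $b>p$ these payments exceed the dissipation $r^p$. The proof does this accounting with a weighted area.

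Fix $\eps$ and a controller, and put
\[
\delta:=\eps/24,\qquad q:=b-p+\tfrac34,\qquad \mu(S):=\int_S\exp(r^q)\,dr\,dz
\]
for $S\subset\{r>0\}$. A \emph{box at $R$} is a set $[R,R+\delta]\times[Z,Z+\delta]$ with $Z\in\R$. Given $y$ on $[0,t)$, a solution of \eqref{eq:fam} with $u=\C[y]$ is \emph{consistent up to $t$} if $|y-x|\le\eps$ on $[0,t)$. It is then a closed-loop solution with error $e=y-x$.

\begin{lemma}\label{lem:round}
There is $R_*\ge1$, depending only on $p,a,b,\eps$, such that the following holds. Let $y$ be given and bounded on $[0,t_0)$. Let $S$ be a compact subset of a box at $R\ge R_*$ with $\mu(S)>0$, consisting of states at time $t_0$ of solutions that are consistent up to $t_0$. Then $y$ can be continued up to a time $t_1\in(t_0,t_0+3R^{-b}]$ so that one of the following holds.
\begin{itemize}
\item[(a)] Some solution through $S$ is consistent up to $t_1$ and unbounded on $[0,t_1)$.
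\item[(b)] The function $y$ is bounded on $[0,t_1)$. There is a compact subset $S'$ of a box, with $\mu(S')\ge2\mu(S)$, consisting of states at time $t_1$ of solutions through $S$ that are consistent up to $t_1$.
\end{itemize}
\end{lemma}

\pf
Measure time from $t_0$, and let $S\subset[R,R+\delta]\times[Z,Z+\delta]$. All symbols $O(\cdot)$ and $o(\cdot)$ refer to $R\to\infty$, with constants depending only on $p,a,b,\eps$. Put
\[
T:=3R^{-b},\qquad \eta:=R^{\,p-b+1/2}=o(1),\qquad
\|\phi\|_t:=\Big(R^a\int_0^t\phi(s)^2ds\Big)^{1/2}.
\]
Continue $y$ by Lemma~\ref{lem:track} with $y_1\equiv R$ and $c=R^b$. For $\xi\in S$ let $(r_\xi,z_\xi)$ be the solution through $\xi$, and set
\[
\theta_\xi:=z_\xi(0)-Z\in[0,\delta],\qquad P_\xi(t):=\|z_\xi\|_t^2 .
\]
Call $\xi$ \emph{live} at time $t$ if $t\le T$, $t<T^*$ and $P_\xi(t)\le100\eta$.

\emph{Step 1: estimates for live solutions.}
As long as $\xi$ is live and $|r_\xi-R|\le1$, the first equation of \eqref{eq:fam} gives
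\begin{align}\label{eq:r}
r_\xi(t)-r_\xi(0)=(1+o(1))P_\xi(t)-\nu(t),\qquad 0\le\nu(t)\le4R^{p-b}=o(\eta).
\end{align}
The right-hand side is $o(1)$, so the restriction $|r_\xi-R|\le1$ holds automatically. Next,
\[
\tfrac{d}{dt}(z_\xi-\zeta)=R^b(z_\xi-\zeta)+(r_\xi^b-R^b)z_\xi .
\]
Here $r_\xi^b-R^b=O(R^{b-1})$, and $\int_0^t|z_\xi|\le10(T\eta R^{-a})^{1/2}$ by the Cauchy--Schwarz inequality. Therefore
\begin{align}\label{eq:z}
z_\xi(t)-\zeta(t)=\theta_\xi e^{R^bt}+h_\xi(t),\qquad
|h_\xi(t)|=O\big(R^{b-1}(T\eta R^{-a})^{1/2}\big).
\end{align}
This bound is $O(R^{(p-a)/2-3/4})=o(1)$, and it also gives $\|h_\xi\|_t=O(\sqrt\eta/R)$. In particular, a solution cannot escape while it is live. Since $e^3<21$, for large $R$ a live solution satisfies
\begin{align}\label{eq:window}
r_\xi-R\in[-\delta,2\delta],\qquad z_\xi-\zeta\in[-\delta,21\delta].
\end{align}
So $|x-y|\le2\delta+22\delta=\eps$, that is, live solutions are consistent.

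Let $\omega(t)$ be the norm $\|\cdot\|_t$ of the function $s\mapsto e^{R^bs}$. If $\xi$ and $\xi'$ are both live at $t$, then \eqref{eq:z} yields, for large $R$,
\begin{align}\label{eq:pair}
\Big|\,\|z_\xi-z_{\xi'}\|_t-|\theta_\xi-\theta_{\xi'}|\,\omega(t)\Big|\le\sqrt\eta .
\end{align}
Moreover, $\omega(T)^2=\frac12(e^6-1)R^{a-b}$. Hence, with an absolute constant $c_0>0$,
\begin{align}\label{eq:scale}
\sqrt\eta/\omega(T)=c_0R^{(p-a)/2+1/4}=o(1).
\end{align}

\emph{Step 2: a covering of $S$ by $O(\log R)$ sets.}
Let $S_0:=S$. Given a nonempty compact set $S_{i-1}$, let $s_i>0$ be the last time at which all its points are live. If there is no last time, then $T^*\le T$ and these points are live on $[0,T^*)$. In that case $z_\xi$ is unbounded by \eqref{eq:window} and Lemma~\ref{lem:track}, and (a) holds. We therefore assume that $s_i$ exists, and define the compact sets
\[
A_i:=\{\xi\in S_{i-1}:P_\xi(s_i)\ge\eta\},\qquad
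S_i:=\{\xi\in S_{i-1}:P_\xi(s_i)\le\eta\}.
\]
We stop as soon as $S_i=\emptyset$ or $s_i=T$.

Let $D_i$ be the diameter of $\{\theta_\xi:\xi\in S_i\}$. By \eqref{eq:pair} and the triangle inequality,
\begin{align}\label{eq:D}
D_i\,\omega(s_i)\le3\sqrt\eta .
\end{align}
Suppose that we do not stop at step $i$. By compactness some $\xi\in S_{i-1}$ has $\|z_\xi\|_{s_i}=10\sqrt\eta$. Comparing it with a point of $S_i$ in \eqref{eq:pair} gives $D_{i-1}\omega(s_i)\ge8\sqrt\eta$. Consequently
\[
D_i\le\tfrac38D_{i-1}\qquad\text{and}\qquad D_{i-1}\ge8\sqrt\eta/\omega(T).
\]
Since $D_0\le1$, \eqref{eq:scale} shows that we stop after $N=O(\log R)$ steps. We have
\[
S=A_1\cup\dots\cup A_N\cup S_N .
\]
If $S_N\ne\emptyset$, then $s_N=T$, and $D_N=o(1)$ by \eqref{eq:D} and \eqref{eq:scale}.

\emph{Step 3: growth of the weighted area.}
Along live solutions the divergence of the vector field is
\[
-pr^{p-1}+ar^{a-1}z^2+r^b\ge(1-o(1))R^b>0 .
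\]
By Liouville's formula, the flow from $0$ to $t$ multiplies $\mu$ at a live point $\xi$ by at least
\begin{align}\label{eq:factor}
\exp\big((1-o(1))R^bt+r_\xi(t)^q-r_\xi(0)^q\big).
\end{align}

Suppose first that $\mu(S_N)\ge\mu(S)/2$, and take $t_1=T$. By \eqref{eq:r},
\[
r_\xi(T)^q-r_\xi(0)^q\ge-O(R^{q-1+p-b})=-O(R^{-1/4}).
\]
So on $S_N$ the factor \eqref{eq:factor} is at least $e^{3-o(1)}\ge12$. By \eqref{eq:z} and $D_N=o(1)$, the $z$-coordinates in the image of $S_N$ differ by at most $\delta$. Hence three boxes cover this image. Its intersection $S'$ with one of them has $\mu(S')\ge\frac12\cdot\frac{12}{3}\mu(S)=2\mu(S)$.

Otherwise $\mu(A_i)\ge\mu(S)/(2N)$ for some $i$, and we take $t_1=s_i$. On $A_i$ we have $r_\xi(s_i)-r_\xi(0)\ge(1-o(1))\eta$ by \eqref{eq:r}. Since $R^{q-1}\eta=R^{1/4}$ and $q\ge7/4$, the factor \eqref{eq:factor} is at least $\exp(R^{1/4})$ for large $R$. By \eqref{eq:window}, $66$ boxes cover the image of $A_i$. Its intersection $S'$ with one of them satisfies
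\[
\mu(S')\ge\frac{\exp(R^{1/4})}{132N}\,\mu(S)\ge2\mu(S)
\]
for large $R$. In both cases we discard the part of $y$ from $t_1$ on, which by causality does not change the input before $t_1$. This proves (b).
\epf

\noindent\textit{\textbf{Proof of Theorem~\ref{thm:poly}.}}
Let $R_0\ge R_*+1$ and $Q_0:=[R_0,R_0+\delta]\times[0,\delta]$. Apply Lemma~\ref{lem:round} repeatedly, starting from $Q_0$ at time $0$. As long as (b) occurs, we obtain times $t_k$ and compact subsets $Q_k$ of boxes at $R_k$ with
\[
\delta^2\exp\big((R_k+\delta)^q\big)\ge\mu(Q_k)\ge2^k\mu(Q_0)\ge2^k\delta^2\exp(R_0^q).
\]
Thus $(R_k+1)^q\ge R_0^q+k\ln2$. In particular $R_k\ge R_*$, so the lemma can be applied again. The total time used is at most
\[
\sum_k3R_k^{-b}\le3\cdot2^b\sum_{k\ge0}(R_0^q+k\ln2)^{-b/q}.
\]
The series converges because $q<b$, and it is less than $T_0$ if $R_0$ is large.

If (a) occurs at some stage, we are done. Otherwise $y$ is defined on $[0,T)$ with $T:=\lim t_k\le T_0$. The initial states whose solutions pass through $Q_0,\dots,Q_k$ at the times $0,t_1,\dots,t_k$ form a decreasing sequence of nonempty compact sets. A point of their intersection gives a solution that is consistent up to $T$ and satisfies $r(t_k)\ge R_k\to\infty$.
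\epf

\subsection{Globally Lipschitz systems}

Now let $\varphi(r):=r/(1+r^4)$ and consider
\begin{align}\label{eq:lip}
\dot r=\varphi(r)\Big(1-\frac{2}{1+r^4z^2}\Big),\qquad \dot z=u .
\end{align}
The partial derivatives of the right-hand side are bounded, so the system is globally Lipschitz. The feedback $u=-z$ makes the origin globally asymptotically stable. Indeed, the linearization is $\dot x=-x$. Also, $|r|$ grows at most linearly while $z$ decays exponentially, so eventually $r^4z^2\le\frac12$, and from then on $|r|$ decreases to $0$.

\begin{theorem}\label{thm:lip}
Let $\eps\in(0,1]$ and $R:=64\pi/\eps^2$. For every controller, \eqref{eq:lip} has an unbounded closed-loop solution with $r(0)=R$, $|z(0)|\le\eps$ and $|e|\le\eps$.
\end{theorem}

\pf
Let $\dot s=\varphi(s)$, $s(0)=R$, so that $s(t)\to\infty$. Apply Lemma~\ref{lem:track} with $t_0=0$, $y_1=s$, $c=Z=0$ and $\delta=\eps/4$. The solution starting at $(R,\theta)$ has $z=\zeta+\theta$ and $r\le s$. As long as $s-r\le1$, we have $\varphi(s)\le\varphi(r)\le2\varphi(s)$ and $r^4\ge s^4/4$. During this time,
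\[
s(t)-r(t)\le I(\theta):=\int_0^{T^*}\frac{4\varphi(s)\,dt}{1+s^4(\zeta+\theta)^2/4}.
\]
By Tonelli's theorem,
\[
\int_\R I(\theta)\,d\theta=8\pi\int_0^{T^*}\frac{\dot s}{s^2}\,dt\le\frac{8\pi}{R}=\frac{\eps^2}{8}.
\]
So $I(\theta)\le\eps/4$ for some $|\theta|\le\eps/4$. For this $\theta$ we have $0\le s-r\le\eps/4$ and $|z-y_2|\le\eps/2$ on all of $[0,T^*)$. Hence the error is at most $\eps$. If $T^*=\infty$, then $r\to\infty$. If $T^*<\infty$, then $z$ is unbounded.
\epf

\section{Stabilization by impulsive controllers}

We now describe the plants that are ISS-stabilizable. Our controllers are assembled from finite procedures.

\begin{definition}
A \emph{maneuver} consists of a bounded number of steps. Each step applies an integrable open-loop input or a locally Lipschitz static feedback of $y$. It lasts for a preset time, or ends earlier if $|y|$ reaches a preset threshold. The data of a step depend on the previous step times and on the values of $y$ read at those times. A maneuver is a \emph{finite tree} if all steps are open-loop, there are no thresholds, and each reading is rounded to a finite set.
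\end{definition}

A maneuver is an impulsive system whose memory variables jump at the step times. We say that $|y|$ \emph{reaches} $M$ at the first time $t$ with $\limsup_{s\to t}|y(s)|\ge M$. The value $s=t$ is included, and times before the start of the monitoring are ignored. For $y=x+e$ with continuous $x$, this time does not depend on the input applied after it. So the closed loop with a maneuver has a unique solution for each error signal.

\begin{theorem}[Characterization of ISS-stabilizability]\label{thm:char}
For the plant \eqref{eq:plant} the following are equivalent.
\begin{itemize}
\item[(i)] The plant is ISS-stabilizable.
\item[(ii)] For $j\in\Z$ there are maneuvers $M_j$ and positive numbers $\eps_j,\sigma_j,T_j$, with $\eps_j\to\infty$ as $j\to\infty$ and $\sigma_j\to0$ as $j\to-\infty$, such that the following holds. If $|x(0)|\le2^j$ and $|e|\le\eps_j$, then $M_j$ keeps $|x|\le\sigma_j$ and ends no later than $T_j$ with $|x|\le2^{j-4}$.
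\item[(iii)] Statement (ii) holds with finite trees.
\end{itemize}
In this case \eqref{eq:iss} is achieved by an impulsive controller that switches between the $M_j$. If $\eps_j=2^j/100$, $\sigma_j=5\cdot2^j$ and $T_j=1$, it is achieved with $\beta(s,t)=C2^{-t/2}s$ and $\gamma(s)=Cs$, where $C$ is an absolute constant.
\end{theorem}

\pf
Clearly (iii) implies (ii).

\emph{(i) implies (iii).} Let $R:=2^j$ and $\C:=\C_R$. Put
\[
\eps_j:=\tfrac13\gamma^{-1}(R/16),\qquad \sigma_j:=\max\{\beta(2R,0),R\},
\]
and choose $T_j>0$ with $\beta(2R,T_j)\le R/16$. Let $B>0$ bound $|f|$ and the norm of $G$ on the ball of radius $\sigma_j+\eps_j$, and fix a finite $\eps_j$-net of this ball.

Start at $t_0=0$. At time $t_k$ round $y(t_k)$ to a nearest point $v_k$ of the net. Let $\tilde y$ equal $v_i$ on $[t_i,t_{i+1})$ for $i<k$, and $v_k$ from $t_k$ on. Apply $u=\C[\tilde y]$ until the largest time $t_{k+1}\le T_j$ with
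\[
B\int_{t_k}^{t_{k+1}}(1+|u|)\,dt\le\eps_j .
\]
Stop when $t_{k+1}=T_j$.

Any sequence of net points defines a bounded $\tilde y$, and then $\C[\tilde y]$ is integrable on $[0,T_j]$. Each step except the last uses up the amount $\eps_j/B$ of the finite integral of $1+|u|$. So every branch of the procedure is finite. By K\"onig's lemma the procedure is a finite tree.

Let $|x(0)|\le R$ and $|e|\le\eps_j$. If $|x(t_k)|\le\sigma_j$, then $|v_k-x(t_k)|\le2\eps_j$, and $x$ moves by at most $\eps_j$ on $[t_k,t_{k+1}]$. By induction, $x$ is a closed-loop solution for $\C$ with an error $\tilde y-x$ of size at most $3\eps_j$. So \eqref{eq:iss} gives $|x|\le\sigma_j$ throughout and $|x(T_j)|\le R/16$.

\emph{(ii) implies (i).} After decreasing $\eps_j$ and increasing $\sigma_j$, we may assume that both sequences are nondecreasing, $\eps_j\le2^{j-3}$ and $\sigma_j\ge2^j$. Let $L_j>0$ be a Lipschitz constant of $f$ on the ball of radius $2^j$, nondecreasing in $j$.

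A \emph{stage of level $j$} runs $M_j$ and then applies $u=0$ for the time $\min\{1,\ln2/L_j\}$. The stage is aborted if $|y|$ reaches $\sigma_j+2\eps_j$. A new stage begins whenever one ends. Its level is the least $j$ that satisfies $2^j\ge2|y|$ at that moment and also
\begin{itemize}
\item $2^j\ge\lambda$, for the first stage;
\item $j\ge j'-1$, after a completed stage of level $j'$;
\item $j\ge j'+1$, after an aborted stage of level $j'$.
\end{itemize}
Consider any signal $y$ and any bounded time interval. The levels are bounded above there, so the durations of completed stages are bounded below. Each abort raises the level and each completion lowers it by at most one. Hence there are only finitely many stages, and we have defined a controller.

By causality it suffices to prove \eqref{eq:iss} with $E:=\sup|e|<\infty$ in place of $\|e\|_{[0,t]}$. Call a stage of level $j$ \emph{good} if $E\le\eps_j$. A good stage starts with $|x|\le2^{j-1}+\eps_j\le2^j$. So it keeps $|x|\le\sigma_j$, is not aborted, and lasts at most $T_j+1$. During the final pause $|x|$ at most doubles. Hence at the end $|y|\le2^{j-3}+\eps_j\le2^{j-2}$, and the next level is $j-1$.

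In any other stage we have $j\le J(E):=\max\{i:\eps_i<E\}$. The abort rule gives $|x|\le\sigma_j+3E$ up to the end of the stage. So the next level $j^+$ satisfies
\[
2^{j^+}\le\chi(E):=4\sigma_{J(E)}+16E .
\]
The function $\chi$ is nondecreasing and tends to $0$ as $E\to0$.

Thus the level drops by one in each stage until the first stage that is not good. From that stage on, $2^j\le\chi(E)$. The first level $j_0$ satisfies $2^{j_0}\le\max\{2\lambda,4(|x(0)|+E)\}$. If at time $t$ we are still in the initial run of good stages, at level $j$, then $t\le\sum_{i=j}^{j_0}(T_i+1)$. So this level tends to $-\infty$ as $t\to\infty$, uniformly for $j_0$ bounded above. In every stage $|x|\le\sigma_j+3E$, so the solution is global. Majorizing these monotone bounds by functions of class $\KL$ and $\Kinf$ gives \eqref{eq:iss}.

For the special constants in the last statement, $2^{J(E)}<100E$ and each good stage lasts at most $2$. The same bounds are then linear and exponential, with absolute constants.
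\epf

\subsection{The exact condition for the polynomial family}

\begin{theorem}[Threshold theorem]\label{thm:threshold}
Let $p\ge1$ be odd and let $a,b\ge0$ be even. The plant \eqref{eq:fam} is ISS-stabilizable if and only if $\min\{a,b\}<p$.
\end{theorem}

\pf
By parity $\min\{a,b\}\ne p$, so necessity is Theorem~\ref{thm:poly}. For sufficiency we verify (ii) of Theorem~\ref{thm:char}. By continuous dependence, the feedback $u=k(y)$ from \eqref{eq:nominal}, applied for a fixed time, is a maneuver $M_j$ with $\sigma_j=2^{j+1}$ and some small $\eps_j>0$. It remains to obtain $\eps_j\to\infty$ as $j\to\infty$. For this it suffices to prove:
\begin{itemize}
\item[$(*)$] For each $\eps\ge1$ there is $\rho(\eps)$ such that, for each $R$, some maneuver takes all states with $|x(0)|\le R$ into $\{|x|\le\rho(\eps)\}$ under all errors $|e|\le\eps$, with uniformly bounded duration and state.
\end{itemize}
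Indeed, for large $j$ we then take as $\eps_j$ the largest integer $i\le j$ with $\rho(i)\le2^{j-4}$.

\emph{Case $a<p$.} Use $u=-Ky_2$ with $K:=2+2(|y_1|+\eps)^b$. Then $r^b\le K/2-1$, so
\[
z\dot z\le-z^2-K|z|\big(\tfrac12|z|-\eps\big)\le-z^2\qquad\text{if }|z|\ge2\eps .
\]
Also $r\dot r\le-\frac12r^{p+1}$ if $|r|^{p-a}\ge2z^2$. So the state is uniformly bounded, and after a uniform time $|z|\le2\eps$ and $|r|\le8\eps^2$.

\emph{Case $b<p<a$.} A \emph{shift by $v$} is the input $u=v/\tau$ on an interval of length $\tau$. For states and $v$ in bounded sets it changes $(r,z)$ by $(0,v)+O(\tau)$. So its error can be made as small as we wish. To \emph{wait} means to apply $u=0$.

The maneuver consists of cycles and uses a large number $X_0=X_0(\eps)$. A cycle starts by reading $y$, setting $X:=|y_1|$ and shifting by $-y_2$. After this $|z|\le2\eps$. If $X\le X_0$, the maneuver ends, with $|x|\le X_0+4\eps=:\rho(\eps)$. Otherwise put
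\[
c:=X^{(p-a)/2},\qquad L:=100\eps,
\]
and make all shifts of the cycle with errors at most $c/X$. The symbols $o(\cdot)$ and $O(\cdot)$ now refer to $X\to\infty$ with $\eps$ fixed. As long as $\big||r|-X\big|\le3\sqrt X$, each relevant power of $|r|$ equals $1+o(1)$ times that power of $X$.

Suppose that $y_1>X_0$. Set $\ell:=2\eps$, so that $|z|\le\ell$. While $\ell>c/2$, perform the following \emph{test}.
\begin{enumerate}
\item Shift by $\ell$.
\item Wait for the time $L/(X^a\ell^2)$, and let $\Delta$ be the increment of $y_1$ over this wait.
\item Let $w$ be the point of $[0,4]$ nearest to $\Delta/L+c^2/\ell^2$. Shift by $-\ell\sqrt w$ and replace $\ell$ by $\ell/2$.
\end{enumerate}
We claim that each test preserves $|z|\le\ell$. After its first shift, $\vartheta:=z/\ell$ lies in $[-o(1),2+o(1)]$. The wait lasts at most $4LX^{-p}$, so $z$ is multiplied by $\exp(O(X^{b-p}))=1+o(1)$. Hence $r$ changes by $L(\vartheta^2-c^2/\ell^2+o(1))$. The two readings contribute an error of at most $2\eps=L/50$. Therefore
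\[
|w-\vartheta^2|\le\tfrac1{50}+o(1),\qquad\text{and so}\qquad |\sqrt w-\vartheta|\le\tfrac15 .
\]
After the last shift $|z|\le\ell/2$, which proves the claim.

During a test $r$ moves by at most $5L$, and there are $O(\log X)$ tests. So $|r-X|=O(\log X)$ throughout, which justifies the approximations. After the tests $|z|\le c/2$.

Now wait for the time $X^{1/2-p}$. Since $b\le p-1$, the factor by which $z$ changes is again $1+o(1)$. Thus
\[
-(1+o(1))X^p\le\dot r\le-(\tfrac34-o(1))X^p ,
\]
and $r$ decreases by an amount between $\frac12\sqrt X$ and $2\sqrt X$. For large $X_0$, the whole cycle lowers $r$ by at least $1$.

If $y_1<-X_0$, omit the tests and only wait for the time $X^{1/2-p}$. Since $a\ge2$ is even, the line $r=0$ is invariant and $\dot r\ge|r|^p$ for $r<0$. So $|r|$ decreases by at least $1$, while $|z|\le3\eps$.

Hence the maneuver ends within $R+1$ cycles, and we cap the number of cycles there. Its duration and the state are uniformly bounded, which proves $(*)$.
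\epf

\begin{remark}
For $b<p<a$ the $r$-subsystem has finite escape times for every constant $z\ne0$, so it has no ISS gain at all. The controller uses this strong coupling as a precise sensor for $z$. Each test acts on $r$ like a destabilizing impulse of size $O(\eps)$, and up to logarithmic factors the tests are needed at the rate $r^b$. In this sense $b<p$ is an average dwell-time condition. Theorem~\ref{thm:poly} shows that no other design can avoid it.
\end{remark}

\subsection{Systems with bracket generating control fields}

Let $g_1,\dots,g_m$ be the columns of $G$, and assume that they are smooth. They are \emph{bracket generating} at $x$ if they span $\R^n$ at $x$ together with their iterated Lie brackets. We use the Chow--Rashevsky theorem \cite{AgS04}: if this holds on a connected open set, then any two of its points are joined, inside the set, by a solution of $\dot x=G(x)v$ with piecewise constant $v$.

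\begin{theorem}\label{thm:bracket}
Let $g_1,\dots,g_m$ be bracket generating at every $x\ne0$. Then, for every locally Lipschitz $f$ with $f(0)=0$, there is an impulsive controller for \eqref{eq:plant} such that
\[
|x(t)|\le C\max\big\{2^{-t/2}(|x(0)|+\lambda),\ \|e\|_{[0,t]}\big\},
\]
where $C$ is an absolute constant.
\end{theorem}

\pf
Let $R:=2^j$. We construct $M_j$ with $\eps_j=R/100$, $\sigma_j=5R$ and $T_j=1$.

For each $|\xi|\le R$ there is a piecewise constant $v$ on $[0,1]$ that steers $\dot x=G(x)v$ from $\xi$ into $\{|x|<R/100\}$ within $\{|x|<2R\}$. If $|\xi|<R/100$, take $v=0$. Otherwise apply the Chow--Rashevsky theorem in a neighborhood of a radial segment. The same $v$ works near $\xi$. So the closed ball of radius $R$ is covered by compact sets $K_1,\dots,K_N$ such that one control $v_i$ works on all of $K_i$.

Fix a small $\kappa>0$ and rescale time, so that with $u=v/\kappa$ the plant becomes
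\[
\dot x=\kappa f(x)+G(x)v .
\]
For $i=1,\dots,N$ perform the following trial. Apply $v_i$ until time $1$, or until $|y|$ reaches $3R$. If the trial runs to time $1$ and then $|y|\le R/40$, end the maneuver. Otherwise let $s\le1$ be the length of the trial, and apply $-v_i(s-t)$ for $0\le t\le s$.

Let $|x(0)|\le R$ and $|e|\le R/100$. During a trial the threshold keeps $|x|\le4R$. The trajectory of the trial, traversed backward, solves
\[
\dot x=-\kappa f(x)-G(x)v_i(s-t).
\]
This differs from the equation of the return phase only by $2\kappa f$. By Gronwall's inequality on the ball of radius $5R$, the return phase stays within $C_1\kappa$ of that trajectory, where $C_1$ does not depend on $\kappa$, $x(0)$ or $e$. So for small $\kappa$ we have $|x|\le5R$ throughout, and every trial starts within $NC_1\kappa$ of $x(0)$.

Let $x(0)\in K_i$. For small $\kappa$, uniformly in $x(0)$, the $i$th trial stays in $\{|x|\le5R/2\}$ and finishes with $|x|\le R/80$. Then the threshold is not reached and $|y|\le R/40$ at the end. So the maneuver ends at this trial or at an earlier one. In either case
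\[
|x|\le R/40+R/100\le R/16 .
\]
In the original time the maneuver lasts at most $2N\kappa$, which we may assume to be at most $1$. Theorem~\ref{thm:char} completes the proof.
\epf

The theorem covers all driftless systems that satisfy the rank condition, and all fully actuated systems with smooth $G$. It allows $G$ to oscillate on scales far below the noise level.

\section{Example: networked control systems with noisy transmissions}

In the networked control example of \cite{DKMN12}, an estimate runs a copy of a linear plant and is reset to noisy measurements. Consider the nonlinear version in which the whole state is transmitted with period $\tau>0$:
\begin{align}\label{eq:ncs}
\begin{aligned}
\dot x&=f(x)+G(x)k(\hat x),\\
\dot{\hat x}&=f(\hat x)+G(\hat x)k(\hat x),\qquad \hat x(i\tau)=x(i\tau)+e(i\tau),\quad i=0,1,\dots
\end{aligned}
\end{align}
Here $k$ is a locally Lipschitz, globally asymptotically stabilizing feedback with $k(0)=0$.

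For the plants \eqref{eq:intro} and \eqref{eq:lip} this loop is not ISS with respect to $e$. By Section~3, no choice of transmission times, protocol, estimator or feedback changes this. In particular, no controller for these plants satisfies a dwell-time or small-gain condition that implies ISS.

For forward complete plants a weaker property always holds. We use Angeli's theorem \cite{Ang99}. Let $F$ be continuous and let the origin be globally asymptotically stable for $x^+=F(x,0)$. Then there are $\alpha,\gamma\in\Kinf$ and $\beta\in\KL$ such that all solutions of $x_{i+1}=F(x_i,e_i)$ satisfy
\begin{align}\label{eq:iiss}
\alpha(|x_j|)\le\beta(|x_0|,j)+\sum_{i<j}\gamma(|e_i|).
\end{align}

\begin{proposition}
Suppose that the solutions of \eqref{eq:plant} exist for all positive times under all locally bounded inputs. Then, for every $\tau>0$, the loop \eqref{eq:ncs} satisfies the integral ISS estimate \eqref{eq:iiss} with $x_j=x(j\tau)$ and $e_i=e(i\tau)$.
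\end{proposition}

\pf
The estimate $\hat x$ exists on each period, and by assumption so does $x$. Hence $x_{i+1}=F(x_i,e_i)$ with a continuous map $F$. If $e_i=0$, then $x=\hat x$ on that period by uniqueness. So $F(\cdot,0)$ is the time-$\tau$ map of the nominal closed loop, and Angeli's theorem applies.
\epf

Theorem~\ref{thm:poly} shows that the completeness assumption cannot be dropped, since errors of short duration already cause an escape. Theorem~\ref{thm:lip} shows that the sum in \eqref{eq:iiss} cannot be replaced by a maximum.

\section{Conclusions}

We have shown that global stabilizability does not imply ISS-stabilizability with respect to measurement errors, whatever causal controller is used. This happens already for planar single-input systems that are polynomial or globally Lipschitz. When ISS can be achieved, an impulsive controller assembled from finite trees achieves it. We have found the exact condition for the family \eqref{eq:fam}, and we have proved that bracket generating control fields are always sufficient.

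The characterization in Theorem~\ref{thm:char} is stated in terms of strategies. We do not have a criterion in terms of $f$ and $G$ that covers all plants, and we have not settled the case of feedback linearizable plants. The controllers of Section~4 use the exact model and may need large inputs. Their behavior under input bounds and under disturbances of the dynamics remains to be studied.

\end{document}
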